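\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\WNZF}{\operatorname{WNZF}}
\newcommand{\WCBO}{\operatorname{WCBO}}
\newcommand{\SWNZF}{\operatorname{SWNZF}}
\newcommand{\OPT}{\operatorname{OPT}}

\title{Short Proofs for Minimum Cost Nowhere-zero Flows\\ and Cut-balanced Orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chandrasekaran, Liu, and Ravi gave a $(6,6)$-bicriteria approximation for min cost nowhere-zero $k$-flow and a $(k,6)$-bicriteria approximation for min cost $k$-cut-balanced orientation. Their proofs rest on the half-integrality of one linear program and the $1/k$-integrality of another. We prove both theorems, and their $3$-approximation for symmetric costs, from one short lemma. The algorithm fixes a nowhere-zero $6$-flow and optimizes over the flows congruent to it modulo $6$, which is an ordinary min cost circulation problem. The analysis substitutes five times an optimal flow into that problem. The guarantees improve to $(5,\,5+1/k)$ and $(5k/6,\,5+1/k)$. We also give short proofs of the accompanying hardness results, which now hold for planar graphs.
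\end{abstract}

\section{Introduction}\label{sec:intro}
A cheapest circulation can be found efficiently, but the problem becomes hard once the value zero is forbidden on every edge. The cause is a loss of convexity: the values allowed on an edge lie on both sides of a forbidden one. We show that enough convexity for approximation is recovered by working in a residue class that misses zero.

Let $G=(V,E)$ be an undirected graph, possibly with parallel edges, and let $k\ge2$ be an integer. Write $\delta(U)$ for the set of edges between $U\subseteq V$ and its complement. Given an orientation $\vec E$, write $\delta^+(U)$ and $\delta^-(U)$ for the arcs that leave and enter $U$. A \emph{nowhere-zero $k$-flow} consists of an orientation $\vec E$ and values $f:\vec E\to\{1,\dots,k-1\}$ with inflow equal to outflow at each vertex. An orientation is \emph{$k$-cut-balanced} if $k|\delta^+(U)|\ge|\delta(U)|$ for all $U\subseteq V$. Each edge $e$ has two directions $e^+$ and $e^-$, with costs $c(e^+),c(e^-)\in\Z_{\ge0}$. Put $c(\vec E):=\sum_{a\in\vec E}c(a)$ and $c(f):=\sum_{a\in\vec E}c(a)f(a)$. Chandrasekaran, Liu, and Ravi \cite{CLR} introduced the following problems.

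\begin{mdframed}
\textbf{Weighted nowhere-zero $k$-flow, $\WNZF(k)$}\\
\textbf{Given:} A $2$-edge-connected graph with a cost on each direction of each edge.\\
\textbf{Goal:} Minimize $c(f)$ over nowhere-zero $k$-flows $f$.
\end{mdframed}
\begin{mdframed}
\textbf{Weighted $k$-cut-balanced orientation, $\WCBO(k)$}\\
\textbf{Given:} A $2$-edge-connected graph with a cost on each direction of each edge.\\
\textbf{Goal:} Minimize $c(\vec E)$ over $k$-cut-balanced orientations $\vec E$.
\end{mdframed}

Taking $k=\infty$ removes the upper bound on flow values. The special case of $\WNZF(k)$ in which $c(e^+)=c(e^-)$ for all $e$ is called $\SWNZF(k)$. An \emph{$(\alpha,\beta)$-approximation} is a polynomial-time algorithm whose output is feasible for the parameter $\beta k$ and costs at most $\alpha\OPT$, where $\OPT$ is the optimum for the parameter $k$.

\subsection{Background, Motivations, and Connections}
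\noindent\textbf{Nowhere-zero Flows.}
These flows originate in Tutte's work on colorings \cite{Tutte}, and Jaeger \cite{Jaeger76} identified their orientations as the cut-balanced ones. Seymour's $6$-flow theorem \cite{Seymour}, made algorithmic by Younger \cite{Younger}, shows that both problems are always feasible when $k\ge6$. A short proof of Seymour's theorem appears in \cite{DN}.

\smallskip
\noindent\textbf{Optimization Versions.}
The motivation in \cite{CLR} comes from well-balanced orientations and postman problems. That paper rules out finite approximation factors for $\WNZF(k)$ and $\WCBO(k)$ when $k\ge3$ is finite, unless $\mathrm{P}=\mathrm{NP}$. Its central results are the bicriteria algorithms in Table~\ref{table}. We know of no other proofs of these results.

\smallskip
\noindent\textbf{Residue Classes and Edge Gadgets.}
Moving between modular and integer flows goes back to Tutte \cite{Tutte}; see \cite{Jafari} for a recent use of circulation rounding with prescribed residues. Flows of the form $6f+g$, with $g$ a nowhere-zero $6$-flow, are the output of the bicriteria algorithms in \cite{CLR}, and products of this kind were used earlier by Jaeger \cite{Jaeger79} and Seymour \cite{Seymour}. The closest precursor of our method is the algorithm for symmetric costs in \cite[Section 6.2]{CLR}, which finds a cheapest $6$-flow congruent to $g$ by a min cost circulation. We allow larger flow values and compare the result with a \emph{real} circulation outside the residue class. Modeling convex costs by parallel arcs is a textbook device \cite[Chapter 14]{AMO}. Our hardness proofs use the standard technique of replacing edges by two-terminal networks (see \cite{EMT}). Bundles of parallel edges with prescribed directions also occur in the reduction in \cite{CLR}.

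\subsection{Our Results}
We begin with the obstruction to ordinary approximation. It is \cite[Theorem 1]{CLR}, with planarity added.

\begin{theorem}\label{thm:hard}
Fix an integer $k\ge3$. Unless $\mathrm{P}=\mathrm{NP}$, neither $\WNZF(k)$ nor $\WCBO(k)$ has a polynomial-time algorithm with a finite approximation factor, even on planar graphs.
\end{theorem}

The next two theorems are our main subject. Since $5k+1\le6k$, they imply Theorem 2, Corollary 3, and Theorem 4 of \cite{CLR}.

\begin{theorem}\label{thm:flow}
Let $k\ge6$ be an integer or $\infty$. Given an instance of $\WNZF(k)$, one can find in polynomial time a nowhere-zero $(5k+1)$-flow of cost at most $5\OPT$.
\end{theorem}

\begin{theorem}\label{thm:orient}
Let $k\ge6$ be an integer. Given an instance of $\WCBO(k)$, one can find in polynomial time a $(5k+1)$-cut-balanced orientation of cost at most $\frac{5k}{6}\OPT$.
\end{theorem}

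The same methods give the results for symmetric costs in \cite[Theorems 5 and 6]{CLR}. Planarity is again new.

\begin{theorem}\label{thm:symhard}
Let $k\ge3$ be an integer or $\infty$. Then $\SWNZF(k)$ is NP-hard on planar graphs with unit costs.
\end{theorem}

\begin{theorem}\label{thm:sym}
Let $k\ge6$ be an integer or $\infty$. Given an instance of $\SWNZF(k)$, one can find in polynomial time a nowhere-zero $6$-flow of cost at most $3\OPT$.
\end{theorem}

\begin{table}[htbp]
\centering
\begin{tabular}{|l|c|c|}
\hline
\textbf{Problem} & \textbf{Guarantee in \cite{CLR}} & \textbf{This paper}\\ \hline
$\WNZF(k)$, finite $k\ge6$ & $(6,6)$ & $(5,\,5+1/k)$\\ \hline
$\WNZF(\infty)$ & $6$ & $5$\\ \hline
$\WCBO(k)$, finite $k\ge6$ & $(k,6)$ & $(5k/6,\,5+1/k)$\\ \hline
$\SWNZF(k)$, $6\le k\le\infty$ & $3$ & $3$\\ \hline
\end{tabular}
\caption{Approximation guarantees. Every entry in the last column follows from Lemma~\ref{lem:key}.}
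\label{table}
\end{table}

\subsection{Techniques}
Each algorithm in \cite{CLR} has its own analysis. For $\WNZF(k)$, the authors establish a half-integral structure for the extreme points of an LP, extract a flow $f$, and average the costs of $6f+g$ and $6f-g$. For $\WCBO(k)$, they apply the Edmonds--Giles theorem on submodular flows \cite{EG} to a second LP and prove an extension lemma for partial orientations. For $\SWNZF(k)$, they combine local optimality, a cycle decomposition, and the Cauchy--Schwarz inequality.

We need none of these steps, because we choose $g$ first and optimize afterwards. Every circulation congruent to $g$ modulo $6$ is nowhere-zero, so the nonconvex constraint disappears. Interpolate the cost of an edge linearly between consecutive members of its residue class. The resulting problem over real circulations is a min cost circulation problem, so it has an optimum within the class. Interpolation changes the cost only inside the interval $(-5,5)$, and five times an optimal nowhere-zero flow has no value in that interval. This gives Theorem~\ref{thm:flow}. Changing the objective gives Theorem~\ref{thm:orient}, and comparing with the zero circulation gives Theorem~\ref{thm:sym}. The only outside results in these proofs are the $6$-flow theorem and basic facts on circulations, all of which \cite{CLR} also uses.

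For hardness, we replace the two satisfiability constructions of \cite{CLR} by edge substitutions, starting from the nowhere-zero $3$-flow problem.

\smallskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} collects notation and classical results. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}. Section~\ref{sec:approx}, which does not depend on it, proves the key lemma and Theorems~\ref{thm:flow} and~\ref{thm:orient}. Section~\ref{sec:sym} treats symmetric costs.

\section{Preliminaries}\label{sec:prelim}
We record flows as signed vectors $x\in\R^E$, where $x(e)$ is the net amount sent in the direction $e^+$. Such a vector is a \emph{circulation} if it is conserved at every vertex. A nowhere-zero $k$-flow is then an integer circulation $f$ with $1\le|f(e)|\le k-1$ for all $e$. Its \emph{orientation} contains $e^+$ when $f(e)>0$ and $e^-$ when $f(e)<0$. Its cost is
\[
c(f)=\sum_{e\in E}c_e(f(e)),\qquad\text{where } c_e(t):=\max\{c(e^+)\,t,\ -c(e^-)\,t\}.
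\]
We use three classical results.
\begin{itemize}
\item[(A)] Every $2$-edge-connected graph has a nowhere-zero $6$-flow, and one can be computed in polynomial time \cite{Seymour,Younger}.
\item[(B)] Consider a digraph with rational arc costs and capacities in $\Z_{\ge0}\cup\{\infty\}$. If the cost of nonnegative real circulations within these capacities is bounded below, then the minimum is attained by an integral circulation, which can be computed in polynomial time \cite{AMO}.
\item[(C)] Deciding whether a $2$-edge-connected planar graph has a nowhere-zero $3$-flow is NP-complete. By planar duality \cite{Tutte}, this is the NP-completeness of planar $3$-colorability \cite{GJS}.
\end{itemize}

\begin{lemma}[Jaeger \cite{Jaeger76}]\label{lem:jaeger}
The $k$-cut-balanced orientations are exactly the orientations of nowhere-zero $k$-flows.
\end{lemma}
\begin{proof}
By Hoffman's circulation theorem \cite{Hoffman}, a digraph carries an integer circulation with all values in $[1,k-1]$ if and only if $|\delta^-(U)|\le(k-1)|\delta^+(U)|$ for all $U$. Add $|\delta^+(U)|$ to both sides.
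\end{proof}

\section{Hardness of $\WNZF(k)$ and $\WCBO(k)$}\label{sec:hard}
Zero-cost solutions can be forced to follow prescribed directions. We use this to limit the flow on an edge to $2$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $H$ be a $2$-edge-connected planar graph. Replace each edge $uv$ by a path $u,p,q,v$ with new vertices $p$ and $q$. The edge $pq$ costs $0$ in both directions. Replace $up$ by a bundle of parallel edges, two prescribed from $u$ to $p$ and $2k-4$ prescribed from $p$ to $u$. Treat $vq$ in the same way, with $v,q$ in the roles of $u,p$. Prescribed directions cost $0$ and their reverses cost $1$. The resulting graph $G$ is planar and $2$-edge-connected.

With values in $\{1,\dots,k-1\}$ along the prescribed directions, the possible net flows from $u$ to $p$ are exactly the integers from
\[
2-(2k-4)(k-1)\le-2\qquad\text{to}\qquad 2(k-1)-(2k-4)=2.
\]
If $pq$ carries $t\ne0$ from $p$ to $q$, then the bundles must carry $t$ from $u$ to $p$ and $-t$ from $v$ to $q$. This is possible at cost $0$ exactly when $t\in\{\pm1,\pm2\}$. Conservation at the vertices of $H$ says that the values $t$ form a circulation in $H$. Hence $G$ has a nowhere-zero $k$-flow of cost $0$ if and only if $H$ has a nowhere-zero $3$-flow. By Lemma~\ref{lem:jaeger}, the same equivalence holds for $k$-cut-balanced orientations of cost $0$. An algorithm with a finite approximation factor returns a solution of cost $0$ whenever there is one, so it decides the problem in (C).
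\end{proof}

\section{Bicriteria approximations for $\WNZF(k)$ and $\WCBO(k)$}\label{sec:approx}
Compute a nowhere-zero $6$-flow $g$ by (A), and name the two directions of each edge so that $g(e)\in\{1,\dots,5\}$. Let
\[
\Lambda_e:=g(e)+6\Z .
\]
This set does not contain $0$, and its members on either side of $0$ are $g(e)-6\ge-5$ and $g(e)\le5$.

\subsection{Optimizing over a residue class}
Call a function $\varphi_e:\R\to\R_{\ge0}$ \emph{admissible} for $e$ if it is convex and is affine, with rational coefficients, on each of the intervals
\[
(-\infty,\,g(e)-6],\qquad[g(e)-6,\,g(e)],\qquad[g(e),\,\infty).
\]

\begin{lemma}\label{lem:key}
Let $B\ge5$ be an integer or $\infty$, and let an admissible function $\varphi_e$ be given for each edge $e$. One can find in polynomial time a nowhere-zero $(B+1)$-flow $h$, with $h(e)\in\Lambda_e$ for all $e$, such that
\[
\sum_{e\in E}\varphi_e(h(e))\le\sum_{e\in E}\varphi_e(x(e))
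\]
for every real circulation $x$ with $\|x\|_\infty\le B-5$.
\end{lemma}
\begin{proof}
Let $a_e$ and $b_e$ be the least and greatest members of $\Lambda_e\cap[-B,B]$, taking $a_e=-\infty$ and $b_e=\infty$ if $B=\infty$. Then $a_e\le g(e)-6$ and $b_e\ge g(e)$. Any six consecutive integers meet $\Lambda_e$, so $[a_e,b_e]\supseteq[-(B-5),B-5]$. It therefore suffices to find an optimal solution of
\begin{equation}\label{eq:P}
\min\Big\{\sum_{e\in E}\varphi_e(x(e)):\ x\text{ is a real circulation},\ a\le x\le b\Big\}
\end{equation}
that has $x(e)\in\Lambda_e$ for all $e$.

Substitute $x=g+6z$. Then $x$ is a circulation exactly when $z$ is, and in terms of $z$ all bounds and breakpoints are integral. Explicitly, let $s_1\le s_2\le s_3$ be the slopes of $t\mapsto\varphi_e(g(e)+6t)$ on $(-\infty,-1]$, $[-1,0]$, and $[0,\infty)$. Replace $e$ by three arcs:
\begin{itemize}
\item a copy of $e^+$ with cost $s_3$ and capacity $(b_e-g(e))/6$;
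\item a copy of $e^-$ with cost $-s_2$ and capacity $1$;
\item a copy of $e^-$ with cost $-s_1$ and capacity $(g(e)-6-a_e)/6$.
\end{itemize}
These arcs can carry a net amount $t$ exactly when $a_e\le g(e)+6t\le b_e$. Since $s_1\le s_2\le s_3$, a cheapest way to carry it uses one direction only and fills the second arc before the third. This costs $\varphi_e(g(e)+6t)-\varphi_e(g(e))$. Up to an additive constant, \eqref{eq:P} is thus a min cost circulation problem with integral capacities. It is bounded below because $\varphi_e\ge0$. By (B) we can compute an optimal $z$ that is integral, and we return $h:=g+6z$.
\end{proof}

\subsection{Bicriteria approximation for $\WNZF(k)$}\label{sec:flow}
Let $\ell_e$ be the affine function that agrees with $c_e$ at $g(e)-6$ and at $g(e)$, and put
\begin{equation}\label{eq:phi}
\varphi_e:=\max\{c_e,\ell_e\}.
\end{equation}
Since $c_e$ is convex, $\varphi_e$ equals $\ell_e$ between these two points and equals $c_e$ elsewhere. In other words, a chord cuts off the corner of $c_e$ at $0$. The function $\varphi_e$ is admissible, and
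\begin{equation}\label{eq:agree}
\varphi_e(t)=c_e(t)\qquad\text{whenever } t\in\Lambda_e \text{ or } |t|\ge5 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Apply Lemma~\ref{lem:key} to the functions \eqref{eq:phi} with $B=5k$, and return the nowhere-zero $(5k+1)$-flow $h$. Let $f$ be an optimal nowhere-zero $k$-flow. Then $5\le|5f(e)|\le B-5$ for all $e$, so the lemma and \eqref{eq:agree} give
\[
c(h)=\sum_{e\in E}\varphi_e(h(e))\le\sum_{e\in E}\varphi_e(5f(e))=5c(f).\qedhere
\]
\end{proof}

\begin{remark}
The factor $5$ is tight for this algorithm. Take a directed cycle with $g(e)=5$, $c(e^+)=1$, and $c(e^-)=5$ on every edge. The optimum is $|E|$, whereas every circulation congruent to $g$ costs at least $5|E|$.
\end{remark}

\subsection{Bicriteria approximation for $\WCBO(k)$}
The cost of orienting an edge is not a convex function of its flow value. We therefore charge that cost once for every six units of flow, rounding up. Define
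\[
\psi_e(t):=\begin{cases}
c(e^+)\,\dfrac{t+6-g(e)}{6}, & t\ge g(e),\\[2mm]
c(e^-)\,\dfrac{g(e)-t}{6}, & t\le g(e)-6,
\end{cases}
\]
and interpolate linearly between $\psi_e(g(e)-6)=c(e^-)$ and $\psi_e(g(e))=c(e^+)$. The three slopes satisfy $-c(e^-)/6\le(c(e^+)-c(e^-))/6\le c(e^+)/6$, so $\psi_e$ is admissible. Write $\gamma_e(t):=c(e^+)$ for $t>0$ and $\gamma_e(t):=c(e^-)$ for $t<0$. Since $1\le g(e)\le5$, the definition gives
\begin{equation}\label{eq:psi}
\gamma_e(t)\le\psi_e(t)\quad\text{for } t\in\Lambda_e,
\qquad\qquad
\psi_e(t)\le\frac{|t|+5}{6}\,\gamma_e(t)\quad\text{for } |t|\ge5 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:orient}]
Apply Lemma~\ref{lem:key} to the functions $\psi_e$ with $B=5k$, and return the orientation $\vec E$ of $h$. It is $(5k+1)$-cut-balanced by Lemma~\ref{lem:jaeger}. By the same lemma, an optimal $k$-cut-balanced orientation is the orientation of some nowhere-zero $k$-flow $f$. Since $5\le|5f(e)|\le5k-5$ for all $e$, Lemma~\ref{lem:key} and \eqref{eq:psi} give
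\[
c(\vec E)\le\sum_{e\in E}\psi_e(h(e))\le\sum_{e\in E}\psi_e(5f(e))\le\frac{5k}{6}\sum_{e\in E}\gamma_e(f(e))=\frac{5k}{6}\OPT.\qedhere
\]
\end{proof}

\section{Min cost Symmetric Nowhere-Zero Flows}\label{sec:sym}
In this section, $c(e)$ denotes the common cost of $e^+$ and $e^-$.

\subsection{Hardness of $\SWNZF(k)$}
We replace each edge by a gadget in which sending one unit costs the same as sending two.

\begin{proof}[Proof of Theorem~\ref{thm:symhard}]
Let $H$ be a $2$-edge-connected planar graph with $m$ edges. Replace each edge $uv$ by a new vertex $p$, one edge $up$, and two parallel edges $pv$, all of unit cost. The resulting graph $G$ is planar and $2$-edge-connected, and each of its edges meets exactly one new vertex.

In any nowhere-zero flow of $G$, the absolute values at $p$ are $i$, $j$, and $i+j$ for some positive integers $i,j$. Their sum is at least $4$, with equality only for the values $1,1,2$. So the flow costs at least $4m$, and if it costs exactly $4m$, then its values on the edges $up$ form a nowhere-zero $3$-flow of $H$. Conversely, a nowhere-zero $3$-flow of $H$ extends to a nowhere-zero $3$-flow of $G$ of cost $4m$: split each value over the parallel edges as $2=1+1$ or $1=2-1$. Thus $\OPT=4m$ if and only if $H$ has a nowhere-zero $3$-flow, and (C) applies.
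\end{proof}

\begin{remark}
Theorem 5 of \cite{CLR} also notes that $\SWNZF(k)$ is inapproximable for $k=3,4$, and for $k=5$ if Tutte's $5$-flow conjecture fails. As observed there, this follows by setting all costs to zero, because feasibility is NP-complete in these cases \cite{GJS,Holyer,Kochol,Tutte}.
\end{remark}

\subsection{Approximation algorithm}
For $B=5$, our algorithm is the one in \cite[Section 6.2]{CLR}. Only the analysis is new.

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Apply Lemma~\ref{lem:key} to the functions \eqref{eq:phi} with $B=5$, and return the nowhere-zero $6$-flow $h$. With $r:=g(e)$, we have $0=\frac r6(r-6)+\frac{6-r}{6}\,r$, so
\[
\varphi_e(0)=\frac r6\,(6-r)\,c(e)+\frac{6-r}{6}\,r\,c(e)=\frac{r(6-r)}{3}\,c(e)\le3c(e).
\]
Taking $x=0$ in the lemma and using \eqref{eq:agree} gives $c(h)\le3\sum_{e}c(e)$. This is at most $3\OPT$, since a nowhere-zero flow sends at least one unit along each edge.
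\end{proof}

\section{Conclusion}
The number $6$ enters only through the initial flow $g$. Given a nowhere-zero $q$-flow instead, the proof of Theorem~\ref{thm:flow}, with $q$ and $q-1$ in place of $6$ and $5$, yields a $(q-1,\ q-1+1/k)$-approximation for $\WNZF(k)$. An algorithmic proof of the $5$-flow conjecture would therefore lower the cost factor to $4$. We leave two questions open. Can the factor $5$ be improved by choosing $g$ with regard to the costs? Does $\WCBO(k)$ have a bicriteria approximation in which both factors are independent of $k$?

\end{document}
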